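\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\oK}{\overline{\mathbb{K}}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
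\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title[The moduli part and the variation]{On the moduli part of the generalized canonical bundle formula and the variation of the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli part of the canonical bundle formula for generalized pairs is known to be nef. We prove that its numerical dimension is at least the variation of the fibres, where the variation of the boundary and of the nef part is counted. Fibres that are not klt are to be replaced by their sources. The morphism need not have connected fibres, and the nef part may be any nef b-$\RR$-divisor. As an application, a klt pair with nef anti-log canonical divisor can be fibred with maximal variation only over a variety of Fano type. We also show that the moduli part need not be nef if the boundary only satisfies Ambro's rank one condition.
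\end{abstract}

\maketitle

\section{Introduction}

In Kodaira's canonical bundle formula for an elliptic surface, one term records the singular fibres and the other is a positive multiple of the pull-back of a point under the $j$-map. The second term, the moduli part, is therefore positive exactly when the fibres vary. For the generalized pairs of Birkar--Zhang \cite{BZ16} the formula takes the following form.

\begin{thm}[\cite{Fil20,HL21,CHLX23}]\label{thm: cbf}
Let $S$ be a quasi-projective scheme and $f\colon X\to Z$ a surjective morphism of normal varieties, projective over $S$. Let $(X/S,B+\bfM)$ be a generalized pair such that
\begin{itemize}[leftmargin=*]
\item $(X/S,B+\bfM)$ is log canonical over the generic point of $Z$, and
\item $K_X+B+\bfM_X\sim_{\RR,f}0$.
\end{itemize}
Then there is a generalized pair $(Z/S,B_Z+\bfM_f)$ with
\[
K_X+B+\bfM_X\sim_\RR f^*(K_Z+B_Z+\bfM_{f,Z}),
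\]
and it is log canonical (resp.\ klt) if $(X/S,B+\bfM)$ is.
\end{thm}

Filipazzi \cite{Fil20} proved this for connected fibres and rational coefficients. Han--Liu \cite[Theorem~1.2]{HL21} allowed any surjective $f$, with $\bfM$ a positive combination of nef $\QQ$-Cartier b-divisors. The assumption on $\bfM$ was removed by Chen--Han--Liu--Xie \cite{CHLX23}. More recently, Hashizume \cite{Has26} obtained an analytic version and Zhang \cite{Zha26} a numerical one. We recall the construction of $B_Z$ and $\bfM_f$ in Section~\ref{sec: moduli}.

All these results say about the positivity of $\bfM_f$ is that it is nef. Much more is known for usual pairs with rational coefficients. In the klt case Ambro \cite[Theorem~3.3]{Amb05} showed that, after a generically finite base change, the moduli part is the pull-back of a big and nef divisor from a variety parametrizing the fibres. Fujino--Gongyo \cite{FG14} reduced the log canonical case to this one by passing to minimal lc centers, and Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT25} proved b-semiampleness. Jiao--Liu--Xie \cite{JLX22} showed that $\bfM_f$ is log abundant if $\bfM$ is. These results rest on Hodge theory, which is not available for an arbitrary nef part. Perturbing $\bfM$ does not help either. Even if $\bfM$ is big over $Z$, one has to add the pull-back of a small ample divisor to turn it into a boundary, and this makes the moduli part big for a trivial reason.

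In this paper we prove that $\bfM_f$ nevertheless detects the variation, in the full generality of Theorem~\ref{thm: cbf}. Each component of the geometric generic fibre of $f$ is a generalized Calabi--Yau pair. If it is klt we call it its own \emph{source}; otherwise its sources are the klt generalized pairs obtained by repeated adjunction. We let $\Var(f/S)$ be the least transcendence degree over $S$ of a field over which all the sources are defined (Definition~\ref{def: var}). This is variation up to isomorphism, not up to birational equivalence, and it includes the variation of $B$ and of the b-divisor $\bfM$.

\begin{thm}\label{thm: main}
Under the assumptions of Theorem~\ref{thm: cbf}, the following holds.
\begin{enumerate}[leftmargin=*]
\item[(i)] The numerical dimension of $\bfM_f$ over $S$ satisfies
\[
\nu(\bfM_f/S)\geq\Var(f/S).
\]
In particular, $\bfM_f$ is big over $S$ if the variation is maximal.
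\item[(ii)] Suppose that $S$ is a point. Let $Z'\to Z$ be an alteration to which $\bfM_f$ descends, and let $h\colon Z'\to T$ be a surjective morphism onto a projective variety of dimension $\Var(f)$ such that the sources are defined over $\overline{\CC(T)}$. Then for any ample divisor $H$ on $T$, the divisor
\[
\bfM_{f,Z'}-\epsilon h^*H
\]
is pseudo-effective for $0<\epsilon\ll1$.
\end{enumerate}
\end{thm}

A morphism $h$ as in (ii) always exists, by the definition of the variation. By Ambro's theorem, equality holds in (i) for fibrations of projective klt pairs with rational coefficients and $\bfM=0$. It cannot hold in general, since one may add to $\bfM$ the pull-back of any nef divisor on $Z$. The literal analogue of Ambro's theorem would thus say that $\bfM_{f,Z'}$ is the sum of a nef divisor and the pull-back of a big and nef divisor from $T$. We show that this is false (Example~\ref{ex: not nef}), so ``pseudo-effective'' cannot be improved to ``nef'' in (ii). Also, the effectivity of $B$ over the generic point of $Z$ cannot be weakened to the rank one condition used for usual sub-pairs, because $\bfM_f$ may then have negative degree (Example~\ref{ex: rank one}). This settles a point left open in \cite[Section~2]{JLX22}.

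The proof of Theorem~\ref{thm: main} follows the strategy of Viehweg \cite{Vie95} for polarized manifolds, which combines fibre products and determinants with an ampleness lemma as in \cite{Kol90,KP17}. The fibre product argument was adapted to nef anticanonical divisors by Cao and Cao--H\"oring \cite{Cao19,CH19}, whose local triviality theorems are the closest precedent for the case $\bfM_f\equiv0$. Two further ingredients are needed here. First, we have to bound everything by the moduli part alone, with no contribution from the degenerate fibres. For this we take direct images from an open subset that retains only divisors computing the log canonical thresholds. Second, the b-divisor $\bfM$ is not a point of a Hilbert scheme. We encode it, together with $B$, in an infinite sequence of ideals and bound each of them.

In Section~\ref{sec: appl} we apply Theorem~\ref{thm: main} to semiampleness and to the images of anti-nef generalized pairs studied in \cite[Theorem~5.2]{HL21}.

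\medskip

\noindent{\bf Notation and Conventions.} We work over $\CC$. The other algebraically closed fields that occur are abstractly isomorphic to $\CC$. We write $\KK=\CC(Z)$ and fix an algebraic closure $\oK$. A \emph{subfield} is an algebraically closed subfield of $\oK$ containing $\CC$. An \emph{alteration} of $Z$ is a projective, surjective, generically finite morphism $Z'\to Z$ from a smooth variety, together with a $\KK$-embedding $\CC(Z')\subset\oK$. An open subset is \emph{big} if its complement has codimension at least two. For $\RR$-divisors on a smooth projective variety, $D\succeq D'$ means that $D-D'$ is pseudo-effective.

\section{Preliminary}

\subsection{The moduli part}\label{sec: moduli}
A \emph{generalized pair} $(X/S,B+\bfM)$ consists of a normal variety $X$ projective over $S$, an $\RR$-divisor $B$, and the Cartier closure $\bfM$ of a nef$/S$ $\RR$-divisor on a birational model of $X$, such that $K_X+B+\bfM_X$ is $\RR$-Cartier. For a generically finite projective surjective morphism $\rho\colon Y\to X$ from a normal variety, we pull back $\bfM$ and define the \emph{crepant boundary} $B_Y$ by
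\[
K_Y+B_Y+\bfM_Y=\rho^*(K_X+B+\bfM_X).
\]
The log discrepancy of a prime divisor $Q\subset Y$ is $a(Q)=1-\mult_QB_Y$. The generalized pair is \emph{sub-lc} (resp.\ \emph{sub-klt}) if all log discrepancies are nonnegative (resp.\ positive). It is \emph{lc} (resp.\ \emph{klt}) if moreover $B\geq0$.

We call a morphism as in Theorem~\ref{thm: cbf} an \emph{lc-trivial fibration} if it has connected fibres. Let $g\colon X\to Z$ be one, and write $K_X+B+\bfM_X\sim_\RR g^*D$. For a prime divisor $P$ over $Z$, the log canonical threshold over the generic point of $P$ is
\begin{equation}\label{eq: threshold}
t_P=\min_Q\frac{a(Q)}{e(Q/P)},
\end{equation}
where $Q$ runs over the prime divisors over $X$ such that $\ord_Q|_\KK=e(Q/P)\ord_P$ with $e(Q/P)>0$. On a birational model $\tau\colon Z'\to Z$ one sets
\[
B_{Z'}=\sum_P(1-t_P)P,\qquad \bfM_{g,Z'}=\tau^*D-K_{Z'}-B_{Z'}.
\]
The b-divisor $\bfM_g$ is the Cartier closure of a nef$/S$ $\RR$-divisor, and Theorem~\ref{thm: cbf} holds for $(Z/S,B_Z+\bfM_g)$; see \cite[Theorem~11.4.4]{CHLX23} or \cite[Theorem~1.3]{Has26}. Note that $\bfM_g$ does not change if we pass to a crepant birational model of $X$ or add a pull-back from $Z$ to $B$.

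For a general $f$, let $X\xrightarrow{g}Z_1\xrightarrow{p}Z$ be the Stein factorization and $n=\deg p$. We use the construction of \cite[Theorem~4.5]{HL21}. Choose a finite birational model $\widetilde p\colon\widetilde Z_1\to\widetilde Z$ of $p$ such that $\bfM_g$ descends to $\widetilde Z_1$. Then $\bfM_f$ is the Cartier closure of $\frac1n\widetilde p_*\bfM_{g,\widetilde Z_1}$, and $B_Z=\frac1np_*(B_{Z_1}+R)$, where $R$ is the ramification divisor. The push-forward of a Cartier divisor is given by the norms of its local equations \cite[Lemma~4.4]{HL21}. Hence, on a sufficiently high alteration $Z'$ of $Z$,
\begin{equation}\label{eq: norm}
\bfM_{f,Z'}=\frac1n\sum_\sigma\sigma^*\bfM_{g,\widetilde Z_1},
\end{equation}
where the morphisms $\sigma\colon Z'\to\widetilde Z_1$ correspond to the $n$ embeddings of $\CC(Z_1)$ in $\oK$ over $\KK$. This step needs no rationality assumption. Indeed, $\bfM_f$ is nef$/S$ by \eqref{eq: norm}. By the Hurwitz formula, the log discrepancy of a divisor $P$ over $Z$ is $\frac1n\sum[\CC(P_1):\CC(P)]\,a(P_1)$, the sum being over the divisors $P_1$ over $Z_1$ above $P$.

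The next lemma is well known (cf.\ \cite{Amb04}). We include the proof because we need its last assertion.

\begin{lem}\label{lem: base change}
Let $g\colon X\to Z$ be an lc-trivial fibration and $Z'\to Z$ an alteration. Let $g'\colon X'\to Z'$ be the normalized main component of the base change, with the crepant boundary. Then $\bfM_{g'}$ is the pull-back of $\bfM_g$. If $P'$ lies above $P$ and $Q$ computes $t_P$, then there is a divisor $Q'$ above both $Q$ and $P'$, and it computes $t_{P'}$.
\end{lem}
\begin{proof}
Since $\CC(X)\otimes_\KK\CC(Z')$ is a field, any $Q$ and $P'$ above $P$ lie below a common divisor $Q'$ over $X'$. We have $a(Q')=e(Q'/Q)a(Q)$, so
\[
\frac{a(Q')}{e(Q'/P')}=e(P'/P)\frac{a(Q)}{e(Q/P)}.
\]
Thus $t_{P'}=e(P'/P)t_P$, and the first assertion follows from the Hurwitz formula.
\end{proof}

\subsection{Variation}\label{sec: var}
A \emph{Calabi--Yau pair} over an algebraically closed field is a projective lc generalized pair $(F,B+\bfM)$ with $K_F+B+\bfM_F\sim_\RR0$. A Calabi--Yau pair over $\oK$ is \emph{defined over} a subfield $k$ if it is isomorphic to the base change of a Calabi--Yau pair over $k$. Here the isomorphism has to preserve $B$, and to preserve the b-divisor $\bfM$ up to $\RR$-linear equivalence.

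The \emph{sources} of a Calabi--Yau pair are defined by induction on the dimension. A klt pair is its own source. Otherwise, take a projective birational morphism $F'\to F$ from a normal variety such that $B_{F'}$ is effective and has a component $V$ of coefficient one; a dlt modification will do. Adjunction makes the normalization of $V$ a Calabi--Yau pair \cite[Definition~4.7, Remark~4.8]{BZ16}. The sources of $F$ are the sources of all the pairs obtained in this way.

\begin{defn}\label{def: var}
Let $f$ be as in Theorem~\ref{thm: cbf}, and let $k_S$ be the algebraic closure in $\oK$ of the function field of the image of $Z$ in $S$. The \emph{sources of $f$} are the sources of the components of $X\times_Z\operatorname{Spec}\oK$. The \emph{variation} $\Var(f/S)$ is the least transcendence degree over $k_S$ of a subfield $k\supset k_S$ over which all of them are defined.
\end{defn}

Similarly, $\nu(\bfM_f/S)$ is the numerical dimension of $\bfM_f$ on a component of the geometric generic fibre of $Z$ over its image in $S$.

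We now attach ideals to a Calabi--Yau pair $(F,B+\bfM)$. They are multiplier ideals in the spirit of \cite{dFH09}. Call a projective resolution $\pi\colon Y\to F$ \emph{adapted} if
\begin{itemize}[leftmargin=*]
\item $\bfM$ descends to $Y$,
\item the image of $\pi^*\pi_*\omega_Y\to\omega_Y$ is $\omega_Y(-\Phi)$ for a divisor $\Phi$, and
\item $\Supp B_Y\cup\Supp\Phi$ has simple normal crossings.
\end{itemize}
The sheaf $\pi_*\omega_Y$ does not depend on the resolution, so adapted resolutions exist and $\Phi$ depends only on $\pi$. The divisor $\Phi$ is effective and $\pi$-exceptional. Put
\[
\Psi=B_Y+\Phi,\qquad \fa_j=\pi_*\cO_Y(\Phi-\lfloor j\Psi\rfloor)\subset\cO_F\quad(j\geq1).
\]
On a higher adapted resolution $\rho\colon Y'\to Y$ we have $\Phi'=\rho^*\Phi+K_{Y'/Y}$ and $\Psi'=\rho^*\Psi$. Hence $\fa_j$ does not depend on $Y$, by \cite[Lemma~9.2.19]{Laz04}.

\begin{lem}\label{lem: ideals}
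A Calabi--Yau pair $(F,B+\bfM)$ over $\oK$ is defined over a subfield $k$ if and only if there is an isomorphism $F\cong F_0\times_k\oK$ under which every $\fa_j$ comes from $F_0$.
\end{lem}
\begin{proof}
Only the ``if'' part needs a proof. We first show that
\begin{equation}\label{eq: liminf}
\mult_E\Psi=\liminf_{j\to\infty}\tfrac1j\ord_E\fa_j
\end{equation}
for every prime divisor $E$ on an adapted resolution $Y$. The inequality $\leq$ is immediate from the definition of $\fa_j$. For the other one, note that $-\Psi\sim_\RR\bfM_Y+(K_Y-\Phi)$ is $\pi$-nef, and that there is an effective divisor on $Y$ whose negative is $\pi$-ample. So there are $\QQ$-divisors $\Psi'\geq\Psi$, arbitrarily close to $\Psi$, with $-\Psi'$ ample over $F$. For sufficiently divisible $j$ the sheaf $\cO_Y(-j\Psi')$ is $\pi$-generated and its direct image lies in $\fa_j$. Thus $\ord_E\fa_j\leq j\mult_E\Psi'$, which proves \eqref{eq: liminf}. Consequently, two Calabi--Yau structures on $F$ with the same ideals have the same $B_Y$ on a common adapted resolution. They then have the same nef part $\bfM_Y\sim_\RR-(K_Y+B_Y)$ up to $\RR$-linear equivalence.

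Now spread out $\pi$, $B_Y$ and $\Phi$ to a family $Y_T\to F_0\times T$ over a $k$-variety $T$ with $k(T)\subset\oK$. For general $t\in T(k)$, the morphism $\pi_t\colon Y_t\to F_0$ is a resolution with associated divisor $\Phi_t$, and $\Supp B_t\cup\Supp\Phi_t$ has simple normal crossings. For each $j$, generic base change shows that for general $t$ the sheaf $\pi_{t*}\cO(\Phi_t-\lfloor j\Psi_t\rfloor)$ is the ideal on $F_0$ from which $\fa_j$ comes. As $k$ is uncountable, we can choose $t$ so that this holds for all $j$ and so that $-(K_{Y_t}+B_t)$ is nef. Taking this divisor as the nef part, we get a Calabi--Yau structure on $F_0$. Its base change has the ideals $\fa_j$, so it is the given one.
\end{proof}

\subsection{The field of a nef b-divisor}
Let $Z$ be projective and $\bfL$ a nef b-$\RR$-divisor on $Z$. We say that $\bfL$ descends to an alteration $Z'$ if $Z'$ maps to a birational model of $Z$ to which $\bfL$ descends, and then write $\bfL_{Z'}$ for the pull-back. Let $k(\bfL)$ be the set of $\psi\in\oK$ such that, on such an alteration with $\psi\in\CC(Z')$,
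\[
c\,\bfL_{Z'}\succeq(\psi)_\infty\quad\text{for some }c>0,
\]
where $(\psi)_\infty$ is the divisor of poles. This condition does not depend on $Z'$. Indeed, if $\tau\colon Z''\to Z'$ is a further alteration, then $\tau^*(\psi)_\infty\geq(\tau^*\psi)_\infty$ and $\tau_*(\tau^*\psi)_\infty=(\deg\tau)(\psi)_\infty$.

\begin{lem}\label{lem: field}
The set $k(\bfL)$ is an algebraically closed field. Let $h\colon Z'\to T$ be a surjective morphism onto a projective variety with $\CC(T)\subset k(\bfL)$, and let $H$ be ample on $T$. Then $\bfL_{Z'}\succeq\epsilon h^*H$ for $0<\epsilon\ll1$, and $\nu(\bfL)\geq\dim T$.
\end{lem}
\begin{proof}
The pole divisor of a sum or a product is at most the sum of the pole divisors, and $(1/\psi)_\infty\sim(\psi)_\infty$. If $\psi$ is a root of a monic polynomial with coefficients $\psi_i$, then $(\psi)_\infty\leq\sum(\psi_i)_\infty$. This proves the first assertion.

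Let $v=\dim T$. Choose a finite morphism $T\to\PP^v$ given by sections of some $mH$, and let $\psi_1,\dots,\psi_v$ be the affine coordinates. The pull-back to $Z'$ of the hyperplane at infinity is at most $\sum(\psi_i)_\infty$, whence $\bfL_{Z'}\succeq\epsilon h^*H$. Both sides are nef. So for an ample divisor $G$ and $d=\dim Z$ we get $\bfL_{Z'}^v\cdot G^{d-v}\geq(\epsilon h^*H)^v\cdot G^{d-v}>0$.
\end{proof}

\section{Positivity of direct images}\label{sec: positivity}

In this section $Z$ is a smooth projective variety with generic point $\eta$. The aim is Proposition~\ref{prop: degrees}, which bounds the equations of the fibres and of the ideals $\fa_j$ in terms of the moduli part.

For a nonzero torsion-free coherent sheaf $\cE$ on $Z$, put $\mu(\cE)=c_1(\cE)/\rk\cE$. Tensor operations are understood up to reflexive hulls. We use the following variant of Viehweg's weak positivity.

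\begin{defn}
Let $\delta$ be an $\RR$-divisor on $Z$. We write $\cE\succeq\delta$ if, for every $\QQ$-divisor $\delta'$ with $\delta-\delta'$ ample and every sufficiently divisible $s$, the sheaf $\cE^{\otimes s}(-s\delta')$ is generated at $\eta$ by global sections.
\end{defn}

The following properties are immediate and will be used freely.
\begin{itemize}[leftmargin=*]
\item The relation $\cE\succeq\delta$ is a closed condition on the numerical class of $\delta$, and it is equivalent to $\cE^{\otimes r}\succeq r\delta$.
\item If $\cE_1\succeq\delta_1$ and $\cE_2\succeq\delta_2$, then $\cE_1\otimes\cE_2\succeq\delta_1+\delta_2$.
\item If $\cE\succeq\delta$, and $\cE\to\cE'$ is defined on a big open subset and surjective at $\eta$, then $\cE'\succeq\delta$.
\item If $\cE\succeq\delta$, then $\mu(\cE)\succeq\delta$, since $\det\cE$ is a quotient of $\cE^{\otimes\rk\cE}$.
\end{itemize}

\begin{defn}
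A \emph{marked fibration} $(Y,U)$ consists of a surjective morphism $g\colon Y\to Z$ with connected fibres from a smooth projective variety, and an open subset $U\supset Y_\eta$ such that $g|_U$ is smooth and $g(U)$ is big. We write $D\equiv_UD'$ if $D-D'$ is numerically equivalent to an $\RR$-divisor supported in $Y\setminus U$. For a Cartier divisor $N$ on $Y$ we set
\[
\cE(N)=(g|_U)_*\cO_U(N).
\]
\end{defn}

\begin{lem}\label{lem: coherent}
The sheaf $\cE(N)$ is coherent and reflexive, with generic fibre $H^0(Y_\eta,N)$. If $N-N'$ is horizontal and $H^0(Y_\eta,N')\subset H^0(Y_\eta,N)$ in $\CC(Y)$, then $\cE(N')$ is a saturated subsheaf of $\cE(N)$.
\end{lem}
\begin{proof}
The sheaf $\cE(N)$ is quasi-coherent and torsion-free, and it equals $g_*\cO_Y(N)$ on a dense open subset. Let $P\subset Z$ be a prime divisor, $R$ its local ring, $t$ a uniformizer, and $Q$ a component of $g^*P$ that dominates $P$ and meets $U$. Put $\Lambda_i=H^0(Y_R,N-iQ)$. By flat base change the completion of $\Lambda_i$ is $H^0(Y_{\widehat R},N-iQ)$. These completions have zero intersection, because $Y_{\widehat R}$ is integral. By Chevalley's lemma on decreasing sequences of submodules over a complete local ring, $\Lambda_i\subset t\Lambda_0$ for some $i$. Hence the stalk of $\cE(N)$ at the generic point of $P$ lies in $t^{-i}\Lambda_0$.

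It follows that $\cE(N)\subset(g_*\cO_Y(N))^{\vee\vee}(D)$ for some divisor $D$, so $\cE(N)$ is coherent. It is reflexive because the flat morphism $g|_U$ pulls back big open subsets to big open subsets. The last assertion holds because the two sheaves impose the same conditions along the vertical divisors of $U$.
\end{proof}

For $s\geq1$ let $U^{(s)}$ be the $s$-fold fibre product of $U$ over $Z$. Let $Y^{(s)}$ be a resolution of its closure in $Y\times_Z\dots\times_ZY$ that is an isomorphism over $U^{(s)}$. Then $(Y^{(s)},U^{(s)})$ is a marked fibration; we still write $g$ and $\equiv_U$ for it. For a divisor $D$ on $Y$, let $D^{(s)}$ be the sum of its pull-backs by the $s$ projections. We have
\begin{equation}\label{eq: product}
K_{Y^{(s)}/Z}\equiv_U(K_{Y/Z})^{(s)},\qquad\cE(N^{(s)})=\cE(N)^{\otimes s}.
\end{equation}
The second formula follows from flat base change and the projection formula, over the big open subset where $\cE(N)$ is locally free.

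\begin{lem}\label{lem: adjoint}
Let $(Y,U)$ be a marked fibration and $N$ a Cartier divisor with
\[
N\equiv_UK_{Y/Z}+\Delta+M+\sum_{i=1}^pa_iA_i+g^*\delta,
\]
where
\begin{itemize}[leftmargin=*]
\item $\Delta$ is an effective $\RR$-divisor such that $(Y_\eta,\Delta_\eta)$ is klt, and $M$ is a nef $\RR$-divisor;
\item each $A_i$ is a Cartier divisor, base point free on $Y_\eta$, with $\cE(A_i)\succeq\lambda_i$;
\item the $a_i$ are nonnegative real numbers, $a_1>0$, and $A_1$ is big on $Y_\eta$.
\end{itemize}
Then $\cE(N)\succeq\delta+\sum a_i\lambda_i$.
\end{lem}
\begin{proof}
We first show that $\cE(N)\succeq\delta$ whenever $N\equiv_UK_{Y/Z}+\Delta+G+g^*\delta$ with $\Delta$ as above and $G$ ample. By \eqref{eq: product} there are a Cartier divisor $V$ supported outside $U^{(s)}$ and an effective $\RR$-divisor $\Delta_s$, equal to $\Delta^{(s)}$ on $U^{(s)}$, such that
\[
N^{(s)}+V\equiv K_{Y^{(s)}/Z}+\Delta_s+G^{(s)}+sg^*\delta.
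\]
A product of klt pairs is klt, so the multiplier ideal $\cJ(\Delta_s)$ is trivial on the generic fibre. Hence
\[
\cF=g_*\bigl(\cO(N^{(s)}+V)\otimes\cJ(\Delta_s)\bigr)
\]
is a subsheaf of $\cE(N)^{\otimes s}$ of full rank. Let $H$ be very ample on $Z$, and let $\delta'$ be a $\QQ$-divisor with $\delta-\delta'$ ample. The divisor $G^{(s)}$ is nef and big, and $s(\delta-\delta')-K_Z-(\dim Z)H$ is ample for $s\gg0$. For sufficiently divisible $s$, Nadel vanishing and its relative version give $H^i(Z,\cF(-s\delta'-iH))=0$ for all $i>0$. By Castelnuovo--Mumford regularity $\cF(-s\delta')$ is globally generated, as required.

In the situation of the lemma, write $A_1\sim_\QQ G+E-g^*D$ with $G$ ample and $E$ effective. Choose $\QQ$-divisors $\lambda_i'$ with $\lambda_i-\lambda_i'$ ample. For sufficiently divisible $s$, the sections of $s(A_i-g^*\lambda_i')$ over $U$ have no common zero on $Y_\eta$. Let $s\Theta_i$ be the closure of the divisor of a general one, so that $A_i\equiv_U\Theta_i+g^*\lambda_i'$. For small $\epsilon>0$ and large $s$, the divisor
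\[
\Delta'=\Delta+\epsilon E-\epsilon\Theta_1+\sum a_i\Theta_i
\]
is effective, and it is klt on $Y_\eta$ by Bertini's theorem. We have
\[
N\equiv_UK_{Y/Z}+\Delta'+(M+\epsilon G)+g^*\Bigl(\delta+\sum a_i\lambda_i'-\epsilon(\lambda_1'+D)\Bigr).
\]
Now apply the first paragraph, and let $\epsilon\to0$ and $\lambda_i'\to\lambda_i$.
\end{proof}

For the rest of the section we fix the following data.

\begin{setup}\label{su}
Let $(Y,U)$ be a marked fibration. Let $B$ be a horizontal $\RR$-divisor on $Y$, and let $M$ and $L$ be nef $\RR$-divisors on $Y$ and $Z$ such that
\[
K_{Y/Z}+B+M\equiv_Ug^*L.
\]
Let $\pi\colon Y_\eta\to F$ be a morphism over $\KK$ which over $\oK$ is an adapted resolution of a klt Calabi--Yau pair, with crepant boundary $B_\eta$ and nef part $M_\eta$. We use the notation $\Phi,\Psi,\fa_j$ of Section~\ref{sec: var}, extend $\Phi$ and $\Psi$ to $Y$ by taking closures, and put $\fa_0=0$. Let $A$ be a Cartier divisor on $Y$ with $A_\eta=\pi^*A_F$, where $A_F$ is very ample. Put
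\[
\cW_m=\cE(mA),\qquad\cW=\cW_1,\qquad\mu=\mu(\cW).
\]
Let $\cI_{j,m}\subset\Sym^m\cW$ be the saturated subsheaf whose generic fibre consists of the forms of degree $m$ that restrict to sections of $\fa_j\otimes\cO_F(mA_F)$.
\end{setup}

\begin{lem}\label{lem: determinant}
For every $m\geq1$ there is a number $\gamma_m>0$ such that
\[
\cW\succeq\tfrac1m\mu(\cW_m)-\gamma_mL.
\]
\end{lem}
\begin{proof}
The divisor $R=-\lfloor B\rfloor$ is effective and horizontal, and $R_\eta$ is $\pi$-exceptional. Thus $\cE(A+R)=\cW$ by Lemma~\ref{lem: coherent}. The fractional part $\Delta=B+R$ of $B$ is klt on $Y_\eta$.

Let $r=\rk\cW_m$ and $\lambda=\frac1mc_1(\cW_m)$. The inclusion $\det\cW_m\to\cW_m^{\otimes r}=\cE(mA^{(r)})$ yields an effective $\QQ$-divisor $\Gamma\equiv_UA^{(r)}-g^*\lambda$ on $Y^{(r)}$. Choose $0<\alpha<1$ such that $\Delta^{(r)}+\alpha\Gamma$ is klt on the generic fibre, and put $\delta=\lambda-\frac r\alpha L$. Then
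\[
(A+R)^{(r)}\equiv_UK_{Y^{(r)}/Z}+(\Delta^{(r)}+\alpha\Gamma)+M^{(r)}+(1-\alpha)A^{(r)}+g^*(\alpha\delta).
\]
Both $\cE((A+R)^{(r)})$ and $\cE(A^{(r)})$ are equal to $\cW^{\otimes r}$. Let $H$ be ample on $Z$. By Lemma~\ref{lem: adjoint},
\[
\cW^{\otimes r}\succeq\delta-tH\quad\Longrightarrow\quad\cW^{\otimes r}\succeq\delta-(1-\alpha)tH.
\]
The left hand side holds for $t\gg0$. Iterating and passing to the limit, we obtain $\cW^{\otimes r}\succeq\delta$. This is the assertion, with $\gamma_m=1/\alpha$.
\end{proof}

\begin{prop}\label{prop: degrees}
In Set-up~\ref{su} we have $\cW\succeq\mu-\gamma_1L$. Moreover, for every $j\geq0$ and every sufficiently large $m$ there is a number $c>0$ such that
\[
c_1(\cI_{j,m})\succeq(\rk\cI_{j,m})\,m\mu-cL.
\]
\end{prop}
\begin{proof}
The first assertion is Lemma~\ref{lem: determinant} for $m=1$. Put $\lambda=\mu-\gamma_1L$.

Choose an integer $a\geq1$ such that $\pi_*\omega_{Y_\eta}\otimes\cO_F(aA_F)$ is globally generated, and let $A'=K_{Y/Z}+aA-\Phi$. By the definition of $\Phi$, the divisor $A'$ is base point free on $Y_\eta$, and $\cE(A')=\cE(K_{Y/Z}+aA)$. So $\cE(A')\succeq a\lambda$ by Lemma~\ref{lem: adjoint}. Note that
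\[
\Psi=B+\Phi\equiv_Ug^*L-M+aA-A'.
\]
For $j\geq1$ and $m>(j-1)a$, the divisor $N=mA+\Phi-\lfloor j\Psi\rfloor$ therefore satisfies
\[
N\equiv_UK_{Y/Z}+\{j\Psi\}+jM+\bigl(m-(j-1)a\bigr)A+(j-1)A'-jg^*L.
\]
Another application of Lemma~\ref{lem: adjoint} gives
\begin{equation}\label{eq: ideal bound}
\cF:=\cE(N)\succeq m\lambda-jL=m\mu-(m\gamma_1+j)L.
\end{equation}
By Lemma~\ref{lem: coherent}, $\cF$ is the saturated subsheaf of $\cW_m$ with generic fibre $H^0(F,\fa_j\otimes\cO_F(mA_F))$. For $j=0$ we put $\cF=0$.

Set $d(\cE)=c_1(\cE)-(\rk\cE)m\mu$. This is additive in exact sequences, and $d(\Sym^m\cW)=0$. For $m\gg0$ the map $\Sym^m\cW\to\cW_m/\cF$ is surjective at $\eta$, and its kernel is $\cI_{j,m}$. Hence
\[
d(\cI_{j,m})\succeq d(\cF)-d(\cW_m).
\]
By \eqref{eq: ideal bound} we have $d(\cF)\succeq-(\rk\cF)(m\gamma_1+j)L$. By Lemma~\ref{lem: determinant} we have $\mu\succeq\frac1m\mu(\cW_m)-\gamma_mL$, that is, $-d(\cW_m)\succeq-(\rk\cW_m)m\gamma_mL$. The proposition follows.
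\end{proof}

\section{The moduli part and the variation}

We first turn the estimates of Proposition~\ref{prop: degrees} into a statement on fields of definition. The next lemma is a variant of the ampleness lemma of \cite{Kol90,KP17}, in which nothing is assumed about the stabilizers or the classifying map. We say that subspaces $I_0,\dots,I_n\subset\Sym^mW$, where $W$ is a $\KK$-vector space, are \emph{defined over} a subfield $k$ if in some basis of $W\otimes_\KK\oK$ they are all spanned by forms with coefficients in $k$.

\begin{lem}\label{lem: ampleness}
Let $Z$ be smooth and projective, $L$ a nef $\RR$-divisor, $\cW$ a reflexive sheaf of rank $r$, and $\mu=\mu(\cW)$. Let $\cI_0,\dots,\cI_n\subset\Sym^m\cW$ be subsheaves of ranks $r_0,\dots,r_n$. Suppose that for some $c>0$
\[
\cW\succeq\mu-cL\quad\text{and}\quad c_1(\cI_j)\succeq r_jm\mu-cL\quad\text{for all }j.
\]
If the generic fibres of the $\cI_j$ are defined over a subfield $k_1$, then they are defined over $k_1\cap k(L)$.
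\end{lem}
\begin{proof}
We work on a big open subset where all the sheaves are locally free. Let $G=\GL_r$. For a representation $V$ of $G$, let $V(\cW)$ be the associated vector bundle. Put
\[
V=\bigotimes_j\bigwedge^{r_j}\Sym^m\CC^r,\qquad e=m\sum_jr_j,\qquad\cL=\bigotimes_j\det\cI_j.
\]
There is a natural inclusion $\cL\to V(\cW)$. After a choice of basis of $\cW_\eta$, it defines a $\KK$-point $\xi$ of the projective space of lines in $V$. Let $\Xi$ be the smallest closed $G$-stable subvariety of this complex projective space that contains $\xi$. It is irreducible, and $\xi$ lies in each of its nonempty $G$-stable open subsets. By Rosenlicht's theorem \cite{Ros63}, some such subset has a geometric quotient $q\colon\Xi^\circ\to T$, and we may take $T$ affine.

\medskip

\noindent{\bf Claim.} For every regular function $\varphi$ on $T$, the element $\psi=\varphi(q(\xi))\in\KK$ lies in $k(L)$.

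\begin{proof}[Proof of the claim]
View $\varphi$ as a $G$-invariant rational function on $\Xi$, and let $\bigoplus_l R_l$ be the homogeneous coordinate ring of $\Xi$. For some $l$, the subrepresentation
\[
V'=\{s\in R_l\mid\varphi s\in R_l\}
\]
is nonzero. In any local frame of $\cW$, the map $\cL\to V(\cW)$ takes values in the cone over $\Xi$, so it induces $R_l(\cW)\to\cL^{-l}$. Composing with the two $G$-maps $V'\to R_l$ given by $s\mapsto s$ and $s\mapsto\varphi s$, we get homomorphisms
\[
u,v\colon V'(\cW)\to\cL^{-l}\quad\text{with}\quad v=\psi u.
\]
The common zero locus of $V'$ is a proper closed $G$-stable subset of $\Xi$, so $u\neq0$. Since $v$ is regular, $u$ factors through $\cL^{-l}(-(\psi)_\infty)$.

We have $\cW^\vee=\bigwedge^{r-1}\cW\otimes(\det\cW)^{-1}\succeq-\mu-(r-1)cL$. By complete reducibility, $V'(\cW)$ is a quotient of $(\cW^\vee)^{\otimes le}$. Therefore
\[
-l\,c_1(\cL)-(\psi)_\infty\succeq-le\mu-le(r-1)cL.
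\]
As $c_1(\cL)\succeq e\mu-(n+1)cL$, it follows that $lc\bigl(e(r-1)+n+1\bigr)L\succeq(\psi)_\infty$.
\end{proof}

By the claim, $q(\xi)$ is a $k(L)$-point of $T$. It is also a $k_1$-point, since the $G(\oK)$-orbit of $\xi$ contains a $k_1$-point. So it is defined over the algebraically closed field $k=k_1\cap k(L)$, and the fibre of $q$ over it has a $k$-point. This point lies in the $G(\oK)$-orbit of $\xi$. Since $\xi$ is the image of the given subspaces under the Pl\"ucker and Segre embeddings, they are defined over $k$.
\end{proof}

\begin{thm}\label{thm: klt}
Let $g\colon X\to Z$ be an lc-trivial fibration of projective varieties whose geometric generic fibre is klt. If this Calabi--Yau pair is defined over a subfield $k_1$, then it is defined over $k=k_1\cap k(\bfM_g)$.
\end{thm}
\begin{proof}
\emph{Step 1. Reduction to Set-up~\ref{su}.} Choose a very ample divisor $A_F$ on the geometric generic fibre that comes from its model over $k_1$. By Lemma~\ref{lem: base change} we may replace $Z$ by any alteration. So we may assume that $Z$ is smooth, that $\bfM_g$ descends to a nef divisor $L$ on $Z$, and that $A_F$ is a divisor on the generic fibre $F$.

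Take a resolution $Y\to X$ to which $\bfM$ descends and which is adapted on the generic fibre. We still write $g$ for $Y\to Z$. After blowing up $Z$ and $Y$ over a proper closed subset of $Z$, there is a simple normal crossing divisor $\Sigma\subset Z$ such that $(Y,\Supp B_Y)$ is log smooth over $Z\setminus\Sigma$ and $\Supp B_Y\cup g^{-1}(\Sigma)$ has simple normal crossings. For each prime divisor $P\subset Z$, the threshold $t_P$ is then computed by a divisor $Q_P$ on $Y$, and $e(Q_P/P)=1$ unless $P\subset\Sigma$.

Take a Kawamata covering of $Z$ whose ramification indices over each component $P$ of $\Sigma$ are equal to $e(Q_P/P)$; see \cite[Proposition~4.1.12]{Laz04}. Replace $Z$ by this covering, and $Y$ by a resolution of the normalized base change that is an isomorphism on the generic fibre. By Lemma~\ref{lem: base change} and Abhyankar's lemma, for \emph{every} prime divisor $P\subset Z$ the threshold $t_P$ is now computed by a divisor $Q_P\subset Y$ with $e(Q_P/P)=1$. Thus $g$ is smooth at the generic point of $Q_P$, and
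\[
\mult_{Q_P}(B_Y-g^*B_Z)=(1-t_P)-(1-t_P)=0.
\]
Let $U$ be the smooth locus of $g$ with the vertical components of $B_Y-g^*B_Z$ removed. It meets every $Q_P$, so $(Y,U)$ is a marked fibration. Since
\[
K_{Y/Z}+(B_Y-g^*B_Z)+\bfM_Y\sim_\RR g^*L,
\]
we are in Set-up~\ref{su}, with $B$ the horizontal part of $B_Y$ and $M=\bfM_Y$.

\smallskip

\emph{Step 2. Descent of finitely many ideals.} Embed $F_{\oK}$ in $\PP^{r-1}_{\oK}$ by $|A_F|$, and let $V_j$ be the subscheme of $F_{\oK}$ defined by $\fa_j$, so that $V_0=F_{\oK}$. By the choice of $A_F$, in suitable coordinates all the $V_j$ are defined over $k_1$. Fix $n$. For $m\gg0$, the subschemes $V_0,\dots,V_n$ are cut out by the generic fibres of $\cI_{0,m},\dots,\cI_{n,m}$. By Proposition~\ref{prop: degrees} and Lemma~\ref{lem: ampleness}, there is an element $\beta_n\in\GL_r(\oK)$ such that $\beta_nV_0,\dots,\beta_nV_n$ are defined over $k$ as subschemes of $\PP^{r-1}$.

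\smallskip

\emph{Step 3. Descent of all the ideals.} Let $G_n\subset\GL_r(\oK)$ be the common stabilizer of $V_0,\dots,V_n$. These closed subgroups decrease, so there is an $n_0$ with $G_n=G_{n_0}$ for all $n\geq n_0$. Changing coordinates, we may assume that $V_0,\dots,V_{n_0}$ are defined over $k$. Let $n\geq n_0$. The conditions $\beta V_j=\beta_nV_j$ for $j\leq n_0$ define a nonempty subscheme of $\GL_r$ over $k$, which therefore has a $k$-point $\beta$. Then $\beta^{-1}\beta_n\in G_{n_0}=G_n$, and so $V_n=\beta^{-1}(\beta_nV_n)$ is defined over $k$. Thus all the $V_j$ are defined over $k$ in the same coordinates, and we conclude by Lemma~\ref{lem: ideals}.
\end{proof}

To treat log canonical fibres we adapt the argument of Fujino--Gongyo \cite{FG14}. Recall that an effective divisor $E$ on $Y$ is \emph{very exceptional} for a contraction $Y\to W$ if it is vertical and every prime divisor of $W$ is the image of a prime divisor not contained in $\Supp E$. We need the following fact (\cite[Proposition~3.8]{HLi22}, after \cite[Section~3]{Bir12}).

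\begin{itemize}[leftmargin=*]
\item[$(*)$] Let $(Y/W,\Delta+\bfM)$ be lc, with $Y$ being $\QQ$-factorial klt. Suppose that $K_Y+\Delta+\bfM_Y\equiv_WE_1-E_2$, where $E_1,E_2$ are effective without common components and $E_1$ is very exceptional over $W$. Then an MMP over $W$ with scaling of an ample divisor either ends with a Mori fibre space or contracts $E_1$ after finitely many steps.
\end{itemize}

\begin{lem}\label{lem: adjunction}
Let $g\colon X\to Z$ be an lc-trivial fibration, and let $V$ be the normalization of a horizontal component of $B$ of coefficient one. Suppose that $V\to Z$ has connected fibres. Then the lc-trivial fibration $V\to Z$ given by adjunction has moduli part $\bfM_g$.
\end{lem}
\begin{proof}
We have to show that the two fibrations have the same threshold \eqref{eq: threshold} at any divisor $P$ over $Z$. Passing to a birational model, we may assume that $P\subset Z$. We shrink $Z$ around the generic point of $P$ whenever necessary, so $P$ is Cartier. Adding $t_Pg^*P$ to $B$, we may assume that $t_P=0$. Then $X$ is sub-lc, hence so is $V$. It remains to find a divisor over $V$ that lies above $P$ and has log discrepancy zero.

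Let $Y\to X$ be a log resolution of $(X,\Supp B\cup g^{-1}(P))$ to which $\bfM$ descends, and let $Y_P$ be the pull-back of $P$ to $Y$. We may assume that all the vertical components of $B_Y$ lie in $Y_P$, and that all the components of $Y_P$ dominate $P$. Let $\Delta$ be the sum of $(Y_P)_{\mathrm{red}}$ and the positive part of the horizontal part of $B_Y$. Then $(Y,\Delta+\bfM)$ is lc, and
\[
K_Y+\Delta+\bfM_Y\sim_{\RR,Z}E:=\Delta-B_Y\geq0.
\]
The horizontal part $E^h$ is exceptional over $X$. The vertical part $E^v$ misses a component of $Y_P$, because $t_P=0$.

An MMP for $K_Y+\Delta+\bfM_Y$ over $X$ or over $Z$ contracts only components of $E$, and it does not end with a Mori fibre space. Since $E\equiv_XE^h-(cY_P-E^v)$ for $c\gg0$, by $(*)$ an MMP over $X$ contracts $E^h$. What remains of $E^v$ is very exceptional over $Z$, so by $(*)$ a further MMP over $Z$ contracts it. We reach a $\QQ$-factorial model $(Y',\Delta'+\bfM)$, where $\Delta'$ is the push-forward of $B_Y$. As $K_Y+B_Y+\bfM_Y\sim_{\RR,Z}0$, this model is crepant to $(Y,B_Y+\bfM)$.

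The birational transform $V'\subset Y'$ of $V$ maps onto $Z$. Let $\zeta$ be the generic point of a component of $V'\cap Y'_P$ that dominates $P$. It has codimension two in $Y'$ and lies on two components of $\lfloor\Delta'\rfloor$, so $(Y',\Delta')$ is not plt at $\zeta$. By inversion of adjunction \cite[Theorem~4.9]{Kol13}, its different on the normalization of $V'$ has coefficient at least one at a point over $\zeta$. The different of the generalized pair is no smaller \cite[Remark~4.8]{BZ16}. This gives the required divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take an alteration $Z'$ on which \eqref{eq: norm} holds. For each $\sigma$, let $g_\sigma$ be the lc-trivial fibration over $Z'$ obtained from $g$ by base change along $\sigma$. The geometric generic fibres of the $g_\sigma$ are the components of that of $f$. By Lemma~\ref{lem: base change}, the pull-back of $\bfM_f$ is the average of the nef b-divisors $\bfM_{g_\sigma}$.

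We restrict these data to the component of the geometric generic fibre of $Z'$ over $S$ that is singled out by $k_S\subset\oK$. This affects neither the sources nor the thresholds \eqref{eq: threshold} of the divisors that dominate the image of $Z'$ in $S$. Taking $k_S$ as the ground field, we may thus assume that $S$ is a point. Then $k(\bfM_{g_\sigma})\subset k(\bfM_f)$ for every $\sigma$.

Let $k_1$ be any subfield of transcendence degree $\Var(f)$ over which all the sources of $f$ are defined. Consider one source. It is obtained from the geometric generic fibre of some $g_\sigma$ by finitely many crepant modifications and adjunctions. All of these are defined over a finite extension of $\CC(Z')$, so they can be carried out on the total space over an alteration of $Z'$. By Lemmas~\ref{lem: base change} and~\ref{lem: adjunction}, the source is the geometric generic fibre of an lc-trivial fibration whose moduli part is the pull-back of $\bfM_{g_\sigma}$. By Theorem~\ref{thm: klt}, it is defined over $k_1\cap k(\bfM_f)$.

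This holds for every source. By the minimality of the transcendence degree we get $k_1\cap k(\bfM_f)=k_1$, that is,
\[
k_1\subset k(\bfM_f).
\]
Taking $k_1=\overline{\CC(T)}$, we obtain (ii) and (i) from Lemma~\ref{lem: field}.
\end{proof}

\section{Applications and examples}\label{sec: appl}

\subsection{Maximal variation}
Abundance fails for generalized pairs, already on an elliptic curve. It does hold in the presence of a morphism of maximal variation, with no assumption on the nef part.

\begin{thm}\label{thm: max}
In Theorem~\ref{thm: cbf}, suppose that $S$ is a point, that $(X,B+\bfM)$ is klt, and that $\Var(f)=\dim Z$. Then there is a klt pair $(Z,\Delta)$ with $\Delta$ big such that
\[
K_X+B+\bfM_X\sim_\RR f^*(K_Z+\Delta).
\]
In particular, $K_X+B+\bfM_X$ is semiample if it is nef.
\end{thm}
\begin{proof}
Let $\tau\colon Z'\to Z$ be a log resolution to which $\bfM_f$ descends. The pair $(Z',B_{Z'})$ is sub-klt, and $\bfM_{f,Z'}$ is nef and big by Theorem~\ref{thm: main}. By Kodaira's lemma and Bertini's theorem there is an effective $G\sim_\RR\bfM_{f,Z'}$ such that $(Z',B_{Z'}+G)$ is sub-klt. Take $\Delta=B_Z+\tau_*G$. The last assertion follows from the base point free theorem for klt pairs with big boundary \cite[Corollary~3.9.2]{BCHM10}.
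\end{proof}

\subsection{Images of anti-nef generalized pairs}
By \cite[Theorem~5.2]{HL21}, the image of an anti-nef generalized pair carries a generalized Calabi--Yau structure. In the klt case we can bound the positivity of its nef part from below.

\begin{thm}\label{thm: anti-nef}
Let $(X,B+\bfM)$ be a projective klt generalized pair such that $-(K_X+B+\bfM_X)$ is nef, and let $f\colon X\to Z$ be a surjective morphism onto a normal projective variety. Let $v$ be the least transcendence degree of a subfield over which the components of the geometric generic fibre, together with the restrictions of $B$, are defined. Then there is a klt Calabi--Yau pair $(Z,B_Z+\mathbf N)$ with $\nu(\mathbf N)\geq v$. If $v=\dim Z$, then $Z$ is of Fano type.
\end{thm}
\begin{proof}
Add the Cartier closure of $-(K_X+B+\bfM_X)$ to $\bfM$. The log discrepancies do not change, and now $K_X+B+\bfM_X=0$. For this generalized pair $\Var(f)\geq v$, so the first assertion follows from Theorem~\ref{thm: main}. If $v=\dim Z$, Theorem~\ref{thm: max} gives a klt pair $(Z,\Delta)$ with $\Delta$ big and $K_Z+\Delta\sim_\RR0$. This means that $Z$ is of Fano type.
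\end{proof}

\subsection{Examples}
The numerical dimension in Theorem~\ref{thm: main} cannot be replaced by the Iitaka dimension: take for $f$ the identity of an elliptic curve, and for $\bfM$ a non-torsion divisor of degree zero. It is also well known that one has to pass to sources. On $\PP^1\times\PP^1\to\PP^1$, let $B$ be the diagonal plus one third of the sum of three constant sections, and let $\bfM=0$. The marked fibres vary, but $\deg B_Z=1$ and $\deg\bfM_f=0$.

The next example shows that the divisor in Theorem~\ref{thm: main}~(ii) need not be nef for any choice of $h$, $H$ and $\epsilon$.

\begin{exam}\label{ex: not nef}
Let $Z=\PP^2$ with coordinates $[a:b:c]$, let $X=\PP^1\times Z$ with coordinates $[x:y]$ on the first factor, and let $f$ be the projection. Put
\[
B=\tfrac15\{x(ax-by)(ax+by)(ax-cy)=0\},
\]
and let $\bfM$ be the Cartier closure of $\frac65\{y=0\}$. Then $(X,B+\bfM)$ is klt and $K_X+B+\bfM_X\sim_{\QQ,f}0$. The cross-ratio of the four marked points is a nonconstant function of $b/c$. So $\Var(f)=1$, and $\overline{\CC(T)}=\overline{\CC(b/c)}$ for any $h\colon Z'\to T$ as in Theorem~\ref{thm: main}~(ii).

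Over $Z^\circ=\{a\neq0\}$ every fibre of $(X,B)$ is klt, including the one over $o=[1:0:0]$, where the four points collide. By inversion of adjunction, $B_{Z''}=-K_{Z''/Z^\circ}$ on every smooth birational model $Z''$ of $Z^\circ$. Hence $\bfM_f$ descends to $Z$ over $Z^\circ$. Passing to a higher alteration, we may assume that $Z'$ dominates the blow-up of $o$. Let $C\subset Z'$ be a curve mapping onto the exceptional line. Then $\bfM_{f,Z'}\cdot C=0$. On the other hand $b/c$ is not constant on $C$, so $h^*H\cdot C>0$. Thus $\bfM_{f,Z'}-\epsilon h^*H$ is not nef.
\end{exam}

Finally, for usual sub-klt pairs Ambro \cite{Amb04} proved that the moduli part is nef without assuming $B$ effective, provided that $\rk f_*\cO_X(\lceil\mathbf A\rceil)=1$. Here $\mathbf A$ is the discrepancy b-divisor, with traces $-B_Y$. This extends to generalized pairs whose nef part is semiample over $Z$ (see \cite[Section~2]{JLX22}). It fails for a general nef part.

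\begin{exam}\label{ex: rank one}
Let $Z=\PP^1$ and let $A$ be an abelian surface. Choose an exact sequence
\[
0\to\cO_Z(-2)\to\cO_Z^{\oplus3}\xrightarrow{\ \theta\ }H^1(A,\cO_A)\otimes\cO_Z(1)\to0.
\]
The map $\theta$ is the class of an extension $0\to\cO(1)\to\cV\to\cO^{\oplus3}\to0$ on $A\times Z$, where $\cO(1)$ is pulled back from $Z$. Being an extension of nef bundles, $\cV$ is nef. Let $\iota$ be the involution that acts by $-1$ on $A$, by $-1$ on $\cO(1)$, and trivially on $Z$ and on $\cO^{\oplus3}$. It fixes the extension class, so it lifts to an involution of $\cV$.

Let $g\colon Y=\PP(\cV)\to Z$, with tautological divisor $\xi$ and fibre $Y_z$. We have an exact sequence
\[
0\to\cO_Z(1)\to g_*\cO_Y(\xi)\to\ker\theta=\cO_Z(-2)\to0,
\]
and the $\iota$-invariant part of $g_*\cO_Y(\xi)$ is $\cO_Z(-2)$. So there is an invariant section of $\cO_Y(\xi+2Y_z)$ whose divisor $E$ contains no fibre of $g$. Since $K_{Y/Z}\sim-4\xi+Y_z$, we obtain
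\[
K_{Y/Z}-E+5\xi\sim-Y_z.
\]

The quotient map $p\colon Y\to X=Y/\iota$ is \'etale in codimension one, because $-1$ has finitely many fixed points on $A$. Write $E=p^*E_X$ and $5\xi\sim_\QQ p^*M$, and let $f\colon X\to Z$ be the induced morphism. Then $M$ is nef, the generalized pair $(X,-E_X+\overline M)$ is sub-klt, and
\[
K_X-E_X+M\sim_\QQ f^*(K_Z-z).
\]
We have $\cO_X\subset\cO_X(\lceil\mathbf A\rceil)\subset\cO_X(E_X)$, and $f_*\cO_X(E_X)=(g_*\cO_Y(E))^\iota$ has rank one. So the rank one condition holds. The thresholds can be computed on $Y$. They are all equal to one, since $g$ is smooth and $E$ contains no fibre. Therefore $B_Z=0$ and $\deg\bfM_f=-1$.
\end{exam}

\end{document}
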